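\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cov}{\mathsf{Cov}}

\title{A Parisi Formula for Gaussian Projections\\ of Arbitrary Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

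\begin{abstract}
Conditional central limit theorems describe a random projection, given the
projection matrix, when the number of projections is small. This paper treats
the regime in which the Gaussian approximation breaks down. For an arbitrary
random vector of constant magnitude and an i.i.d.\ Gaussian matrix with $k$
rows, we compute the logarithm of the conditional density of the noisy
projection and the conditional log-moment generating functions of additive
statistics. The error is $o(k)$, uniformly over the distribution and the
dimension of the vector. The answer is a variational formula of Parisi type in
which the random matrix is replaced by random vectors. It gives an
asymptotically exact version of Gordon's inequality for nonconvex sets, and the
free energy of the perceptron on an arbitrary configuration space. The proof
combines a conditional central limit theorem for one projection with a
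decomposition of any measure into boundedly many parts that have no
first-order phase transition.
\end{abstract}

\section{Introduction}

Under weak conditions, most low-dimensional projections of a high-dimensional
random vector are nearly Gaussian \cite{sudakov,diaconis,meckes}. Reeves
\cite{reeves} made this quantitative for the model
\begin{equation}
Z=\Theta X,\qquad Y=Z+\sqrt t\,N, \label{eq:model}
\end{equation}
where $X\in\R^n$, the $k\times n$ matrix $\Theta$ is Gaussian, $N$ is standard
Gaussian noise, and the three are independent. His bounds apply to every
distribution of $X$ with finite second moment. They are derived from the
variance of the conditional density $p_{Y|\Theta}$, and for fixed $t$ they are
informative when $k=O(\log n)$.

In compressed sensing and random linear estimation, $k$ is comparable to the
complexity of $X$, and the conditional distribution need not be close to
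Gaussian. The natural question is then what replaces the Gaussian
approximation. We answer it on the exponential scale by evaluating
\begin{equation}
\frac1k\,\E\log p_{Y|\Theta}(y\,|\,\Theta)
\qquad\text{and}\qquad
\frac1k\,\E\log\E\Big[e^{\sum_{i=1}^k u(Z_i)}\,\Big|\,\Theta\Big]
\label{eq:targets}
\end{equation}
for a fixed point $y$ and a test function $u$. For small $t$, the first
quantity measures the distance from $y$ to the projected support of $X$. It
therefore governs whether a random subspace passes near a given set. The
second is the free energy of the perceptron whose weights have the law of $X$.
Exact results for such quantities have been available for convex problems and
for particular configuration spaces, notably the sphere and the cube.

Our main results assume no convexity, independence or symmetry, and no relation
between $k$ and $n$. They express \eqref{eq:targets} through a functional of
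the linear Gaussian process $x\mapsto\ip{w}{x}$, in the same way that Gordon's
inequality \cite{gordon} bounds a random matrix problem by a Gaussian width.

The proof adds the rows of $\Theta$ in small blocks while removing an auxiliary
linear field. The effect of one row is given by a conditional central limit
theorem, provided that the system is not at a first-order phase transition. The
main difficulty is to deal with these transitions. The key observation is that
the auxiliary field is strongly log-concave once the configuration $x$ is
given. It follows that coexisting phases can be separated by a partition of the
configurations that does not depend on the field. After each block we pass to
one cell of such a partition. A change of variables makes the variational
problem strongly convex, and this shows that the loss from doing so is
negligible compared with the size of the block.

\subsection{Statement of Main Results}

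\begin{assumption}[Gaussian Matrix]
The entries of $\Theta$ are independent $\mathcal N(0,1/n)$.
\end{assumption}

\begin{assumption}[Constant Magnitude]
$\|X\|^2=n$ almost surely. The law of $X/\sqrt n$ on the unit sphere is denoted
by $\mu$.
\end{assumption}

The following definitions apply to any finite nonzero measure $\mu$ on the unit
sphere.

\begin{definition}\label{def:rec}
Let $U:\R^d\to\R$ be Lipschitz. Let $\zeta$ be a distribution carried by points
$0=s_0<\dots<s_L=S$, and put $\zeta_l=\zeta([0,s_l))$. Starting from $U_L=U$,
define
\[
U_{l-1}(w)=\frac1{\zeta_l}\log\E\exp\big(\zeta_l\,U_l(w+\sqrt{s_l-s_{l-1}}\,N)\big),
\qquad N\sim\mathcal N(0,I_d),
\]
with a plain expectation if $\zeta_l=0$, and set $\Par_S(U,\zeta)=U_0(0)$. This
is the Parisi recursion. It is Lipschitz in $\zeta$ for the Wasserstein
distance $W_1$ \cite{guerra}, and so extends to all distributions on $[0,S]$.
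The \emph{linear functional} of $\mu$ is
\[
f_\mu(\zeta)=\frac1k\,\Par_S\Big(w\mapsto\log\int e^{\sqrt k\ip wx}\,\dd\mu(x),\ \zeta\Big)-\frac S2 .
\]
It does not change when $S$ is increased.
\end{definition}

\begin{definition}
Fix $t>0$. For a distribution $\rho$ on $[0,1]$ with distribution function
$\rho(\cdot)$, and a finite measure $\lambda$ on $[0,1]$, let
\[
\chi_\rho(r)=\Big(t+\int_r^1\rho(r')\,\dd r'\Big)^{-1},\qquad
h(r)=\int_{[0,r]}\chi_\rho^2\,\dd\lambda .
\]
With $h_\#\rho$ the image of $\rho$ under $h$, define
\begin{equation}
\Psi_\mu(\lambda,\rho)=f_\mu(h_\#\rho)+\frac12\int r\,h(r)\,\dd\rho(r)
-\frac12\int\chi_\rho\,\dd\lambda. \label{eq:Psi}
\end{equation}
\end{definition}

For a mixture with boundedly many components, each quantity in
\eqref{eq:targets} is asymptotically the maximum of the contributions of the
components. The next definition accounts for this.

\begin{definition}
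For a functional $\Gamma$ of measures on the sphere, let
\[
\Gamma^{(J)}(\mu)=\inf_{\cE_1,\dots,\cE_J}\ \max_{j:\,\mu(\cE_j)>0}\Gamma(\mu|_{\cE_j}).
\]
The infimum is over measurable partitions of the sphere, and the restrictions
are not normalized.
\end{definition}

\begin{theorem}\label{thm:density}
Fix $t>0$ and $b\ge0$, and let
$\Gamma_b(\mu)=\inf_\rho\Psi_\mu(b\,\delta_0+\dd r,\rho)$. Under Assumptions 1
and 2, for $y\in\R^k$ with $\|y\|^2=bk$,
\[
\lim_{J\to\infty}\ \limsup_{k\to\infty}\ \sup_{n,\mu}
\Big|\frac1k\E\log p_{Y|\Theta}(y\,|\,\Theta)+\frac12\log(2\pi t)-\Gamma_b^{(J)}(\mu)\Big|=0 .
\]
\end{theorem}

Let $C_b^2$ be the class of twice continuously differentiable $u:\R\to\R$ with
$u,u',u''$ bounded. Let $\cM_K$ be the set of measures on $[0,1]$ with
$0\le\lambda\le K(\delta_0+\dd r)$. The test function enters only through the
one-dimensional quantities
\[
V(\rho)=\Par_1(u,\rho),\qquad
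V^*(\lambda)=\inf_\rho\Big\{V(\rho)+\frac12\int\chi_\rho\,\dd\lambda\Big\}.
\]

\begin{theorem}\label{thm:mgf}
Let $u\in C_b^2$. Choose any $t>0$ with $u''\ge-1/t$ and any
$K\ge(1+t)^2(\|u'\|_\infty+\|u'\|_\infty^2+\|u''\|_\infty)^2$, and let
\[
\Gamma_u(\mu)=\sup_{\lambda\in\cM_K}\ \inf_\rho\ \big\{V^*(\lambda)+\Psi_\mu(\lambda,\rho)\big\}.
\]
Under Assumptions 1 and 2,\[
\lim_{J\to\infty}\ \limsup_{k\to\infty}\ \sup_{n,\mu}
\Big|\frac1k\E\log\E\Big[e^{\sum_{i=1}^ku(Z_i)}\,\Big|\,\Theta\Big]-\Gamma_u^{(J)}(\mu)\Big|=0 .
\]
\end{theorem}

Thus the number of cells needed for a given accuracy is independent of $k$, $n$
and $\mu$. In many cases no partition is needed. Call $\mu$ \emph{transitive}
if it is the invariant measure on an orbit of a closed group of orthogonal
matrices.

\begin{theorem}\label{thm:transitive}
If the suprema are restricted to transitive $\mu$, then
Theorems~\ref{thm:density} and \ref{thm:mgf} hold with $J=1$.
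\end{theorem}

This covers the uniform distributions on the sphere, on the cube, on any binary
linear code, on sign vectors of given sparsity, on sequences of given
composition, on permutation matrices, and on matrices with given singular
values.

Sections~\ref{sec:linear} and \ref{sec:var} study $f_\mu$ and $\Psi_\mu$. The
three theorems are proved in Section~\ref{sec:rows}.

\subsection{Relation to Prior Work}

Gordon's inequality \cite{gordon} bounds the distance from a point to a
projected set from below. For convex problems the bound is sharp
\cite{stojnic13,toh}; see also \cite{almt}. For general sets it is not, and
Stojnic \cite{stojnic23} has proposed a hierarchy of lifted comparisons. We know
of no previous proof of an exact formula for an arbitrary set or measure.

The perceptron problem goes back to Gardner \cite{gardner}. Shcherbina and
Tirozzi \cite{st} treated the convex case, and Ding and Sun \cite{dingsun} and
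Huang \cite{huang} studied the capacity of the half-space Ising model. The
closest results are two recent preprints \cite{oaiI,oaiS}, which determine the
free energy for general bounded potentials when $\mu$ is uniform on the cube or
the sphere and $k/n$ is fixed. These are two instances of the problem solved by
Theorem~\ref{thm:transitive}, and our proof does not use them.

The replica-symmetric formulas of Bayesian estimation \cite{rp,bkmmz} concern a
different quantity, in which the density is evaluated at a point drawn from
$P_{Y|\Theta}$ itself. In Theorem~\ref{thm:density} the point is independent of
$\Theta$, and replica symmetry can be broken.

Several ingredients come from earlier work. The form of the answer is that of
the Parisi formula \cite{guerra,talagrand06}. Mourrat \cite{mourrat} studied
nonconvex spin glasses by adding a hierarchical linear field and following its
evolution, which gives a one-sided bound. For product measures, Chen and
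Mourrat \cite{cm} represented limiting free energies as critical values. Our
convexity argument extends that of Auffinger and Chen \cite{ac} and Jagannath
and Tobasco \cite{jt}. The martingale argument in the appendix is related to
the control problems of \cite{mz,hss}, which describe the projections that
algorithms can find. The covariance bound in Lemma~\ref{lem:ident} is of the
kind familiar from stochastic localization \cite{eldan}. It takes the place of
the ultrametricity and synchronization theorems used in \cite{mourrat}. Adding
one row at a time with the help of a conditional central limit theorem is the
approach of \cite{reeves,rp}.

\subsection{Some Consequences of our Results}

Write $G=\sqrt n\,\Theta$. The first consequence is the exact distance to a
projected set.

\begin{cor}\label{cor:gordon}
Fix $t,\eps>0$ and $b\ge0$. There are $J$ and $k_0$ such that, for $k\ge k_0$,
for $\|y\|^2=bk$, and for every finite subset $T$ of a unit sphere with counting
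measure $\mu_T$,
\[
\Big|\frac1k\E\min_{x\in T}\|Gx-y\|^2+2t\,\Gamma_b^{(J)}(\mu_T)\Big|
\le 2t\,\frac{\log|T|}{k}+\eps .
\]
\end{cor}
\begin{proof}
The sum $\sum_{x\in T}e^{-\|Gx-y\|^2/2t}$ is within a factor $|T|$ of its
largest term. Apply Theorem~\ref{thm:density} to $\mu_T/|T|$, and note that
$f_{c\mu}=f_\mu+k^{-1}\log c$.
\end{proof}

Taking $t$ small determines the distance whenever $\log|T|=O(k)$. By passing to
a net, this includes every subset of the sphere when $n=O(k)$. Gordon's bound
$(\sqrt{1+b}-w(T)/\sqrt k)_+^2$, where $w(T)$ is the Gaussian width, is
recovered by taking $J=1$, using only the point masses $\rho=\delta_{1-ts}$, and
letting $t\to0$.

Theorem~\ref{thm:density} also locates the end of the Gaussian regime. The mean
of $p_{Y|\Theta}$ is the density of $\mathcal N(0,(1+t)I_k)$. Along any sequence
of distributions, $\E\log p_{Y|\Theta}(y\,|\,\Theta)$ is within $o(k)$ of its
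Gaussian value if and only if $\Gamma_b^{(J)}(\mu)$ tends to
$-\frac12\big(\frac b{1+t}+\log\frac{1+t}t\big)$, with the limits taken in the
order of the theorem.

Finally, bounded magnitudes and bounded measurable test functions reduce to
Theorem~\ref{thm:mgf}. Changing one row at a time shows that replacing $u$ by
$\tilde u$ changes the second quantity in \eqref{eq:targets} by
$O(\E|u-\tilde u|(Z_1))$. For Lipschitz $u$, it also shows that moving every $x$
by at most $\eps$ changes this quantity by $O(\eps)$. A measure on a ball can
therefore be cut into finitely many thin shells, each of which is replaced by a
sphere, and the largest contribution gives the answer.

\subsection{Notation}

The mass of $\mu$ is $|\mu|$. The Euclidean and Frobenius norms are $\|\cdot\|$
and $\|\cdot\|_F$, relative entropy is $D(\cdot\|\cdot)$, and $\gamma$ is the
standard Gaussian measure on $\R^n$. The rows of $G$ are $g_1,\dots,g_k$. For
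$0\le m\le k$ we put
\[
F_m(\mu)=\frac1k\E\log\int\exp\Big(\sum_{i=1}^mu(\ip{g_i}x)\Big)\dd\mu(x).
\]

\section{The Linear Functional}\label{sec:linear}

\subsection{The Tilted Distribution}

A \emph{parameter} is a pair $p=(\sigma,\zeta)$ with $\sigma\in\R^L$ and
$0<\zeta_1\le\dots\le\zeta_L\le1$. Put $\zeta_0=0$, $\zeta_{L+1}=1$ and
$\pi_l=\zeta_{l+1}-\zeta_l$. We rescale the recursion as
\[
U_L(w)=\log\int e^{\ip wx}\dd\mu(x),\qquad
U_{l-1}(w)=\frac1{\zeta_l}\log\E\, e^{\zeta_lU_l(w+\sqrt k\sigma_lN_l)},\qquad
\Phi_\mu(p)=\frac{U_0(0)}k .
\]
Each $U_l$ is convex and $1$-Lipschitz. If $s_l=\sigma_1^2+\dots+\sigma_l^2$,
then $f_\mu(\sum_l\pi_l\delta_{s_l})=\Phi_\mu(p)-\|\sigma\|^2/2$. The functional
$\Phi_\mu$ is increasing in $\mu$, and Jensen's inequality gives
$0\le\Phi_\mu(p)-k^{-1}\log|\mu|\le\|\sigma\|^2/2$.

For a partition into $J$ cells and bounded $u$,
\begin{equation}
\Phi_\mu(p)\le\max_j\Phi_{\mu|_{\cE_j}}(p)+\frac{\log J}{k\zeta_1},\qquad
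F_m(\mu)\le\max_jF_m(\mu|_{\cE_j})+O_{J,u}(k^{-1/2}). \label{eq:max}
\end{equation}
For the first bound, the inequality
$e^{\zeta_lU_l}\le\sum_je^{\zeta_lU_l^{(j)}}$ passes down the recursion, because
powers with exponent at most one are subadditive. The second follows from the
bounded differences inequality.

The Bou\'e--Dupuis formula \cite{bd} states that, for Lipschitz $U$,
\[
\log\E e^{U(B_1)}=\sup_v\E\Big[U\Big(B_1+\int_0^1v\Big)-\frac12\int_0^1\|v\|^2\Big],
\]
where $v$ is adapted to the Brownian motion $B$. Iterating it as in
\cite{ac,jt} gives, with $z_l=\sigma_l^2\zeta_l$,
\begin{equation}
k\Phi_\mu(p)=\sup_v\E\Big[U_L\Big(\sum_l\sqrt k\sigma_l(B_l-B_{l-1})
+\sum_lkz_l\int_{l-1}^lv\Big)-\frac k2\sum_lz_l\int_{l-1}^l\|v\|^2\Big].
\label{eq:control}
\end{equation}
Since $U_L$ is convex, $\Phi_\mu$ is jointly convex in $(\sigma,z)$.

Let $w_l=\sqrt k\sum_{j\le l}\sigma_jN_j$. The \emph{tilted distribution} $P$ of
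$(N_1,\dots,N_L,x)$ is defined sequentially. Given the past, $N_l$ has density
$e^{\zeta_l(U_l(w_l)-U_{l-1}(w_{l-1}))}$ with respect to $\gamma$. At the end,
$x$ has density $e^{\ip{w_L}x-U_L(w_L)}$ with respect to $\mu$. The joint
density is
\begin{equation}
\frac{\dd P}{\dd(\gamma^{\otimes L}\otimes\mu)}
=\exp\Big(\ip{w_L}x-\sum_{l=0}^L\pi_lU_l(w_l)\Big). \label{eq:tilt}
\end{equation}
Let $\cF_l$ be generated by $N_1,\dots,N_l$, and define under $P$
\[
a_l=\E[x\,|\,\cF_l],\qquad \Sigma_l=\cov(x\,|\,\cF_l),\qquad q_l=\E\|a_l\|^2 .
\]
Differentiating the recursion shows that $a_l=\nabla U_l(w_l)$. We call
$0\le q_0\le\dots\le q_L\le1$ the \emph{overlaps}.

For a law $Q$ of $(N_1,\dots,N_L,x)$, let $D_l$ and $D_x$ denote the expected
conditional relative entropies of $N_l$ given $\cF_{l-1}$ and of $x$ given
$\cF_L$. The Gibbs variational principle, applied at each level, gives
\begin{equation}
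k\Phi_\mu(p)=\max_Q\Big\{\E_Q\ip{w_L}x-\sum_l\frac{D_l(Q\|\gamma)}{\zeta_l}-D_x(Q\|\mu)\Big\},
\label{eq:gibbs}
\end{equation}
with maximizer $P$. In particular $\Phi_\mu$ is also convex in $\sigma$ for
fixed $\zeta$.

\begin{lemma}\label{lem:ident}
For $1\le l\le L$,
\begin{equation}
\E_P[\ip{N_l}x\,|\,\cF_{l-1}]
=\sqrt k\sigma_l\Big(1-\sum_{j\ge l}\pi_j\E_P[\|a_j\|^2\,|\,\cF_{l-1}]\Big). \label{eq:ibp}
\end{equation}
There is $\bar q_l\in[q_{l-1},q_l]$ such that
\begin{equation}
\frac{\partial\Phi_\mu}{\partial\sigma_l}=\sigma_l\Big(1-\sum_{j\ge l}\pi_jq_j\Big),\qquad
\frac{\partial\Phi_\mu}{\partial\zeta_l}=\frac12\sigma_l^2\bar q_l. \label{eq:deriv}
\end{equation}
If $k\sigma_l^2\ge1$, then
\begin{equation}
\zeta_l^2\,\E_P\|\Sigma_{l-1}\|_F^2\le2(q_l-q_{l-1}). \label{eq:cov}
\end{equation}
\end{lemma}
\begin{proof}
Put $c=\sqrt k\sigma_l$. The gradient in $N_l$ of the exponent in
\eqref{eq:tilt} is $c(x-\sum_{j\ge l}\pi_ja_j)$, so \eqref{eq:ibp} is Gaussian
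integration by parts.

By \eqref{eq:gibbs}, the two derivatives equal $\E_P\ip{N_l}x/\sqrt k$ and
$D_l(P\|\gamma)/(k\zeta_l^2)$. The conditional mean of $N_l$ is
$c\zeta_la_{l-1}$, which gives $D_l(P\|\gamma)\ge c^2\zeta_l^2q_{l-1}/2$. The
Gaussian logarithmic Sobolev inequality gives
$D_l(P\|\gamma)\le c^2\zeta_l^2q_l/2$. This proves \eqref{eq:deriv}.

Let $H_l=\nabla^2U_l(w_l)$, and condition on $\cF_{l-1}$. Then
\[
H_{l-1}=\E H_l+\zeta_l\cov(a_l),\qquad \Sigma_{l-1}=\E\Sigma_l+\cov(a_l).
\]
Since $H_L=\Sigma_L$, induction gives
$\zeta_l\Sigma_{l-1}\preceq H_{l-1}\preceq\Sigma_{l-1}\preceq I$. Integration by
parts gives
\[
\cov(N_l,a_l)=cH_{l-1},\qquad \cov(N_l)=I+c^2\zeta_lH_{l-1}\preceq(1+c^2)I .
\]
Linear regression of $a_l$ on $N_l$ now yields
$\cov(a_l)\succeq\frac{c^2}{1+c^2}H_{l-1}^2$. Taking traces and expectations
proves \eqref{eq:cov}.
\end{proof}

By \eqref{eq:deriv}, $f_\mu$ is $\frac12$-Lipschitz for $W_1$. Also, on
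$\{\|\sigma\|\le\bar\sigma\}$ the function $\Phi_\mu$ is Lipschitz for the norm
$\|\sigma\|+\|\zeta\|_\infty$, with a constant depending only on $\bar\sigma$.

\begin{lemma}\label{lem:compare}
Let $P$, $U_l$ and $w_l$ correspond to $(\mu,p)$. Let $p'=(\sigma',\zeta')$ be
another parameter, and put
\[
W=\sqrt k\sum_l(\sigma_l'-\sigma_l)\ip{N_l}x
+\sum_l\Big(1-\frac{\zeta_l}{\zeta_l'}\Big)\big(U_l(w_l)-U_{l-1}(w_{l-1})\big).
\]
For every set $\cE$ of positive measure,
\[
\frac1{\zeta_1'}\log\E_P\big[\mathbf 1_\cE(x)e^{\zeta_1'W}\big]
\le k\Phi_{\mu|_\cE}(p')-k\Phi_\mu(p)\le\log\E_P\big[\mathbf 1_\cE(x)e^{W}\big].
\]
\end{lemma}
\begin{proof}
Write \eqref{eq:gibbs} for $(\mu|_\cE,p')$ and substitute
\begin{align*}
D_l(Q\|\gamma)&=D_l(Q\|P)+\zeta_l\E_Q[U_l(w_l)-U_{l-1}(w_{l-1})],\\
D_x(Q\|\mu)&=D_x(Q\|P)+\E_Q[\ip{w_L}x-U_L(w_L)].
\end{align*}
The middle quantity becomes the maximum of
$\E_QW-\sum_lD_l(Q\|P)/\zeta_l'-D_x(Q\|P)$ over $Q$ carried by $\{x\in\cE\}$. By
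the chain rule, the entropy penalty lies between $D(Q\|P)$ and
$D(Q\|P)/\zeta_1'$. The Gibbs variational principle gives both bounds.
\end{proof}

This lemma holds for any compactly supported $\mu$. It shows that our formulas
become single-letter expressions in the following case.

\begin{example}[Fixed Composition]
Let $P_0$ be a finitely supported distribution on $\R$ with unit second moment.
Let $X$ be uniform on the sequences with empirical distribution $P_0$, and fix
$\alpha=k/n$. Then $\mu$ is transitive, and uniformly over $\zeta$ on $[0,S]$,
\[
f_\mu(\zeta)\to\frac1\alpha\min_\varphi\Big\{\Par_S\Big(w\mapsto\log\int
e^{\sqrt\alpha\,wx+\varphi(x)}\dd P_0(x),\ \zeta\Big)-\int\varphi\,\dd P_0\Big\}-\frac S2 .
\]
To see this, note that the recursion is additive over coordinates for the
measure $(e^\varphi P_0)^{\otimes n}$. The restriction of this measure to the
type class $\cE$ is $e^{n\int\varphi\,\dd P_0+O(\log n)}$ times the law of $X$.
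At the minimizing $\varphi$, the first-order condition says that the coordinates
are i.i.d.\ $P_0$ under the tilted distribution. Hence $P(\cE)\ge n^{-O(1)}$. By
Lemma~\ref{lem:compare} with $p'=p$, the restriction changes $\Phi$ by
$O(\log n/(k\zeta_1))$. Lipschitz continuity removes the dependence on
$\zeta_1$.
\end{example}

\subsection{Decomposition into Regular Measures}

Fix $L$ and $\bar\sigma$, and consider only parameters with
$\|\sigma\|\le\bar\sigma$. For $\alpha,\beta\in\R^L$, with $\beta_{L+1}=0$, put
\[
p^\pm=\Big(\sigma\pm\alpha,\ \Big(\frac{\zeta_l}{1\mp\beta_l}\Big)_{l\le L}\Big),\qquad
\ell=\|\alpha\|+\|\sigma\|\sum_{l=1}^L|\beta_l-\beta_{l+1}| .
\]

\begin{definition}
A measure $\mu$ is \emph{$\delta$-regular} if, whenever $p$, $p^+$ and $p^-$ are
such parameters,
\begin{equation}
\Phi_\mu(p^+)+\Phi_\mu(p^-)-2\Phi_\mu(p)\le\ell^2+2\delta. \label{eq:reg}
\end{equation}
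\end{definition}

Inequality \eqref{eq:reg} prevents $\Phi_\mu$ from developing a corner as $k$
grows. The next lemma is the main structural result of the paper.

\begin{lemma}\label{lem:partition}
For $\delta,A>0$ there is $J=J(L,\bar\sigma,\delta,A)$ with the following
property. For all $k$, $n$ and $\mu$, the sphere has a partition into at most
$J$ cells $\cE$ such that, for each cell, either $\mu|_\cE$ is $\delta$-regular
or $\mu(\cE)\le e^{-Ak}|\mu|$. Moreover, every transitive measure is
$0$-regular.
\end{lemma}
\begin{proof}
Take any measure $\nu$ and parameters $p,p^\pm$. Let $W$ be the variable of
Lemma~\ref{lem:compare} for $p'=p^+$. The variable for $p'=p^-$ is then $-W$.
Summation by parts shows that, for fixed $x$, $W$ is a
$\sqrt k\,\ell$-Lipschitz function of $(N_1,\dots,N_L)$.

The exponent in \eqref{eq:tilt} is concave in $(N_1,\dots,N_L)$, because the
$U_l$ are convex and $\pi_l\ge0$. A probability measure with a log-concave
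density relative to the standard Gaussian satisfies
$\log\E e^{\phi}\le\E\phi+\frac12\mathrm{Lip}(\phi)^2$, by the Bakry--\'Emery
criterion and Herbst's argument \cite[Chapter~5]{ledoux}. With
$e(x)=\E_P[W\,|\,x]/k$, we obtain
$\E_P[e^{\pm W}|\,x]\le e^{k(\pm e(x)+\ell^2/2)}$. By Lemma~\ref{lem:compare},
\begin{equation}
\Phi_{\nu|_\cE}(p^\pm)\le\Phi_\nu(p)+\sup_{x\in\cE}\big(\pm e(x)\big)+\frac{\ell^2}2.
\label{eq:split}
\end{equation}
If $\nu$ is transitive, then $e$ is constant on the orbit. Adding the two
inequalities \eqref{eq:split} gives \eqref{eq:reg} with $\delta=0$.

Suppose now that $\nu$ violates \eqref{eq:reg}. Put
$c=\frac12(\Phi_\nu(p^+)-\Phi_\nu(p^-))$, and split the sphere into
$\cE^+=\{e\le c\}$ and $\cE^-=\{e>c\}$. By \eqref{eq:split},
\[
\Phi_{\nu|_{\cE^\pm}}(p^\pm)\le\Phi_\nu(p)\pm c+\frac{\ell^2}2<\Phi_\nu(p^\pm)-\delta .
\]
So for each of the two parts, $\Phi$ is nowhere larger than $\Phi_\nu$ and is
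smaller by $\delta$ somewhere.

By the uniform Lipschitz bound, there is a finite set $\mathcal S$ of
parameters, depending only on $(L,\bar\sigma,\delta)$, such that
$\sum_{p\in\mathcal S}\Phi(p)$ drops by at least $\delta/2$ in passing to either
part. Starting from $\mu$, keep splitting every cell that is not
$\delta$-regular and has mass greater than $e^{-Ak}|\mu|$. For such cells
$\Phi-k^{-1}\log|\mu|$ takes values in $[-A,\bar\sigma^2/2]$. The resulting
binary tree therefore has depth at most
$1+|\mathcal S|(2A+\bar\sigma^2)/\delta$.
\end{proof}

\section{The Variational Problem}\label{sec:var}

\subsection{Discretization and Convexity}

Fix $t$, $K$ and $u\in C_b^2$. Constants $C,c>0$, including those implicit in
$O(\cdot)$, depend only on these. Fix a small $\kappa>0$, and call $\lambda$
\emph{admissible} if $\kappa\,\dd r\le\lambda\in\cM_{K+1}$.

We use $\chi=\chi_\rho$ as the variable in place of $\rho$. Note that
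$(1+t)^{-1}\le\chi\le t^{-1}$ and $\rho(r)=\chi'(r)/\chi(r)^2$. A smooth
positive function $\chi$ arises from a distribution with a smooth positive
density on $[0,1]$ if and only if
\[
\chi(1)=t^{-1},\qquad\chi'(0)=0,\qquad\chi'(1)=t^{-2},\qquad\chi''>2(\chi')^2/\chi .
\]
These conditions define a convex set. Choose a finite $\kappa^6$-net of the
distributions on $[0,1]$, for $W_1$, whose members have smooth positive
densities. Let $\cX_0$ be the convex hull of the corresponding functions $\chi$.
Give its finite-dimensional affine hull the $L^2[0,1]$ norm. Let $\cX$ be a
compact convex neighborhood of $\cX_0$ in this hull on which the displayed
conditions still hold.

Constants $C_\kappa,c_\kappa$ may also depend on $\kappa$ and $\cX$, \emph{but
not on $L$}. We write $o(1)$ for a quantity that, for fixed $\kappa$, can be
made arbitrarily small by choosing, in this order,
\begin{equation}
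L\text{ large},\qquad\eps\text{ small},\qquad\delta\text{ small},\qquad k\text{ large}.
\label{eq:order}
\end{equation}
Here $\eps$ is the fraction of the rows in one block, and $1/\eps$ is an
integer. All estimates are uniform in $n$, the measures, $\lambda$ and $\chi$.
Note that $\delta$, and any term that vanishes as $k\to\infty$, is
$\eps\,o(1)$.

Let $r_l=l/(L+1)$. Put $\lambda_1=\lambda([0,r_1])$ and
$\lambda_l=\lambda((r_{l-1},r_l])$ for $2\le l\le L$. For admissible $\lambda$,
and $\chi\in\cX$ with distribution $\rho$, define the parameter
$p(\lambda,\chi)$ by
\[
\sigma_l=\sqrt{\lambda_l}\,\chi(r_l),\qquad\zeta_l=\rho(r_l).
\]
Then
\begin{equation}
\sigma_l^2\ge\frac{c\kappa}L,\qquad\sigma_l^2\le\frac CL\ \ (l\ge2),\qquad
\|\sigma\|\le C,\qquad\frac{c_\kappa}L\le\pi_l\le\frac{C_\kappa}L. \label{eq:sizes}
\end{equation}
We take $\bar\sigma$ to exceed this bound on $\|\sigma\|$ by one. Define
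$\psi_\mu(\lambda,\chi)=\Psi_\mu(\sum_l\lambda_l\delta_{r_l},\rho)$. Since
$\int_{r_l}^1r\,\dd\rho=1-r_l\zeta_l-\chi(r_l)^{-1}+t$, we have
\begin{align}
\psi_\mu(\lambda,\chi)
&=\Phi_\mu(p)-\frac12\sum_l\sigma_l^2\Big(r_l\zeta_l+\frac1{\chi(r_l)}-t\Big)
-\frac12\sum_l\lambda_l\chi(r_l)\label{eq:psi1}\\
&=\Phi_\mu(p)+\sum_l\lambda_l\Big(\frac t2\chi(r_l)^2-\chi(r_l)-\frac{r_l}2\chi'(r_l)\Big).
\label{eq:psi2}
\end{align}
Let $R_\mu(\lambda)=\min_{\chi\in\cX_0}\psi_\mu(\lambda,\chi)$.

For $\lambda\in\cM_{K+1}$, the function $h$ in \eqref{eq:Psi} is $C$-Lipschitz.
It changes uniformly by $O(W_1(\rho,\tilde\rho))$ when $\rho$ is replaced by
$\tilde\rho$, and by $O(\kappa)$ when $\kappa\,\dd r$ is added to $\lambda$.
Discretization changes it by $O(1/L)$ outside $[0,r_1)$, and this interval has
$\rho$-measure $o(1)$ when $\chi\in\cX$. Since $f_\mu$ is Lipschitz,
\begin{equation}
\Big|R_\mu(\kappa\,\dd r+\lambda)-\inf_\rho\Psi_\mu(\lambda,\rho)\Big|\le C\kappa+o(1),
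\qquad\lambda\in\cM_K. \label{eq:approx}
\end{equation}

\begin{lemma}\label{lem:convex}
Let $\lambda$ be admissible, let $L$ be large, and write
$\psi=\psi_\mu(\lambda,\cdot)$. For $\chi,\chi+v\in\cX$,
\begin{equation}
\psi(\chi+v)\ge\psi(\chi)+\ip{\nabla\psi(\chi)}v+c_\kappa\|v\|^2. \label{eq:strong}
\end{equation}
If $\mu$ is $\delta$-regular, $\chi\in\cX_0$ and $\|v\|\le c_\kappa$, then also
\begin{equation}
\psi(\chi+v)\le\psi(\chi)+\ip{\nabla\psi(\chi)}v+C_\kappa\|v\|^2+2\delta. \label{eq:smooth}
\end{equation}
\end{lemma}
\begin{proof}
Both $\sigma_l$ and $z_l=\sigma_l^2\zeta_l=\lambda_l\chi'(r_l)$ are linear in
$\chi$. By \eqref{eq:control}, the first term of \eqref{eq:psi2} is convex. The
rest is quadratic. Convergence of Riemann sums on a finite-dimensional space
gives $\sum_l\lambda_lv(r_l)^2\ge\kappa\|v\|^2/2$ for large $L$. This proves
\eqref{eq:strong}.

Let $\rho_v$ be the distribution function belonging to $\chi+v$, and put
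$\beta=1-\rho_0/\rho_v$. The ratio $\rho_v(r)/r$ is positive and smooth in
$(r,v)$, so $\|\beta\|_{C^1}\le C_\kappa\|v\|$. Also $\beta(1)=0$. For small $v$
it follows that $\rho_0/(1+\beta)$ increases from $0$ to $1$. By Taylor
expansion, this function is within $C_\kappa\|v\|^2$ of $\rho_{-v}$.

Apply \eqref{eq:reg} with $\alpha_l=\sqrt{\lambda_l}\,v(r_l)$ and
$\beta_l=\beta(r_l)$. Then $\ell\le C_\kappa\|v\|$ and
$p^+=p(\lambda,\chi+v)$, while $p^-$ is within $C_\kappa\|v\|^2$ of
$p(\lambda,\chi-v)$. Hence
\[
\psi(\chi+v)+\psi(\chi-v)-2\psi(\chi)\le C_\kappa\|v\|^2+2\delta .
\]
Bounding $\psi(\chi-v)$ from below by \eqref{eq:strong} gives
\eqref{eq:smooth}.
\end{proof}

\subsection{Characterization of the Minimizer}

Given overlaps $(q_l)$, define the step function $q(r)=q_l$ for
$r\in[r_l,r_{l+1})$. The next lemma says that the minimizing $\rho$ is close to
the overlap distribution $q_\#\rho=\sum_l\pi_l\delta_{q_l}$.

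\begin{lemma}\label{lem:match}
Let $\mu$ be arbitrary and $\lambda$ admissible. Let $\chi$ minimize
$\psi_\mu(\lambda,\cdot)$ on $\cX_0$, let $\rho$ be its distribution, and let
$q$ be formed from the overlaps at $p(\lambda,\chi)$. Then
\begin{equation}
\int|q(r)-r|\,\dd\rho(r)\le C\kappa+o(1). \label{eq:match}
\end{equation}
If $\lambda'\in\cM_K$ and $\lambda+\eps\lambda'$ is admissible, then
\begin{equation}
\Big|R_\mu(\lambda+\eps\lambda')-R_\mu(\lambda)+\frac\eps2\int\chi\,\dd\lambda'\Big|
\le\eps\,(C\kappa+o(1)). \label{eq:envelope}
\end{equation}
\end{lemma}
\begin{proof}
Put $d(r)=q(r)-r$ and $M_l=\int_{r_l}^1d\,\dd\rho$. By \eqref{eq:deriv}, the
partial derivatives of \eqref{eq:psi1} in $\sigma_l^2$ and $\zeta_l$ are
$-M_l/2$ and $\sigma_l^2(\bar q_l-r_l)/2$.

Take $\tilde\chi\in\cX_0$ with distribution $\tilde\rho$, and put
$\Delta(r)=\int_r^1(\tilde\rho(r')-\rho(r'))\,\dd r'$. Then
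$1+\chi\Delta=\chi/\tilde\chi\in[c,C]$. Along the segment from $\chi$ to
$\tilde\chi$, the initial velocities of $1/\chi$ and $\rho(\cdot)$ are
\[
\phi=\frac{\Delta}{1+\chi\Delta},\qquad
\dot\rho=-\phi'=\frac{\tilde\rho-\rho+\chi'\Delta^2}{(1+\chi\Delta)^2}.
\]
The velocity of $\sigma_l^2$ is $-2\sigma_l^2\chi(r_l)\phi(r_l)$. The variations
of the two explicit occurrences of $\chi$ in \eqref{eq:psi1} cancel. Since
$\dot\rho(r_1)=o(1)$, the directional derivative of $\psi_\mu$ is
$\cL(\tilde\rho)+o(1)$, where
\[
\cL(\tilde\rho)=\sum_{l\ge1}\sigma_l^2\chi(r_l)\phi(r_l)M_l
+\frac12\sum_{l\ge2}\sigma_l^2(\bar q_l-r_l)\dot\rho(r_l).
\]
This derivative is nonnegative by minimality. The formula for $\cL$ makes sense
for every distribution $\tilde\rho$. By \eqref{eq:sizes} and the monotonicity of
distribution functions,
$|\cL(\tilde\rho_1)-\cL(\tilde\rho_2)|\le CW_1(\tilde\rho_1,\tilde\rho_2)+C/L$.
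Since $\cX_0$ contains a $\kappa^6$-net,
\begin{equation}
\cL(\tilde\rho)\ge-C\kappa^6-o(1)\qquad\text{for every }\tilde\rho. \label{eq:Llower}
\end{equation}

Now let $s=\kappa^3$, and let $\tilde\rho$ be the image of $\rho$ under
$r\mapsto r+s\,d(r)$. Define
\[
I_l=\int|d(r)|\,\mathbf 1\{r_l\text{ lies between }r\text{ and }r+s\,d(r)\}\,\dd\rho(r).
\]
Only points $r\le2r_1$ contribute to $I_1$, so $I_1=o(1)$. We have
$|\Delta|\le s$ and
\[
\Delta(r_l)=-\int\big[\max(r+s\,d(r),r_l)-\max(r,r_l)\big]\dd\rho(r)=-sM_l+O(sI_l).
\]
The term $-sM_l$ contributes a negative square, and so
$\chi(r_l)\phi(r_l)M_l\le C(sI_l+s^2)$.

If $r<r_l<r+s\,d(r)$, the point $r$ leaves $[0,r_l]$, and
$\bar q_l-r_l\ge q(r)-r_l\ge(1-s)|d(r)|$. If $r+s\,d(r)<r_l<r$, the point
enters $[0,r_l]$, and $\bar q_l-r_l\le q(r)-r_l\le-(1-s)|d(r)|$. Therefore
\[
(\bar q_l-r_l)\big(\tilde\rho(r_l)-\rho(r_l)\big)\le-(1-s)I_l .
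\]
For small $\kappa$, these bounds and \eqref{eq:sizes} give
\[
\cL(\tilde\rho)\le-c\sum_{l\ge2}\sigma_l^2I_l+Cs^2+o(1)
\le-c\kappa s\int d^2\,\dd\rho+Cs^2+o(1).
\]
Comparison with \eqref{eq:Llower} yields $\int d^2\,\dd\rho\le C\kappa^2+o(1)$,
which implies \eqref{eq:match}.

For the last claim, \eqref{eq:psi1} gives
$\partial\psi_\mu/\partial\lambda_l=-\frac12\chi(r_l)-\frac12\chi(r_l)^2M_l$.
Along $\lambda+\tau\lambda'$, $0\le\tau\le\eps$, the function $\psi_\mu$ thus
changes by $O(\eps)$. By \eqref{eq:strong}, its minimizer is unique and stays
within $C_\kappa\sqrt\eps$ of $\chi$. At each of these minimizers
$|M_l|\le C\kappa+o(1)$ by \eqref{eq:match}. The envelope theorem gives
\eqref{eq:envelope}.
\end{proof}

\section{Adding the Projections}\label{sec:rows}

\subsection{A Conditional Central Limit Theorem for One Row}

We use the Ruelle cascade $(v_\alpha)_{\alpha\in\mathbb N^L}$ with parameters
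$0<\zeta_1<\dots<\zeta_L<1$. This is a random probability measure on the leaves
of a tree of depth $L$. Write $\alpha\wedge\alpha'$ for the number of edges
shared by the paths to two leaves. Attach independent standard Gaussian vectors
to the edges, and let $w_L(\alpha)$ be the value of $w_L$ along the path to
$\alpha$. We need two standard facts \cite[Chapters~2 and 4]{panchenko},
\cite[Chapter~14]{talagrandbook}.

\begin{enumerate}
\item[(R1)] $\E\log\sum_\alpha v_\alpha e^{U_L(w_L(\alpha))}=U_0(0)$. This holds
for any terminal function for which $U_L(w_L)$ and its exponential are
integrable.
\item[(R2)] Let $(\alpha^i,x^i)$ be independent samples from the random
probability measure proportional to
$v_\alpha e^{\ip{w_L(\alpha)}x}\dd\mu(x)$. After averaging over all randomness,
the array $(\alpha^i\wedge\alpha^j)$ has the same law as for samples from
$(v_\alpha)$. The event $\alpha^1\wedge\alpha^2=l$ has probability $\pi_l$.
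Given this event, $x^1$ and $x^2$ are distributed as two copies of $x$ under $P$
that share $\cF_l$ and are conditionally independent given $\cF_l$.
\end{enumerate}

\begin{lemma}\label{lem:row}
Let $\mu$ be $\delta$-regular, $\lambda$ admissible, and $\chi_0\in\cX_0$ with
distribution $\rho_0$. Let $q$ be formed from the overlaps of $\mu$ at
$p_0=p(\lambda,\chi_0)$. Let $p=p(\lambda,\chi)$ with
$\|\chi-\chi_0\|\le\sqrt\eps$, and let $\nu$ be any measure with
$|\log(\dd\nu/\dd\mu)|\le C\eps k$. If $g\sim\gamma$ and
$\dd\nu_g=e^{u(\ip gx)}\dd\nu$, then
\[
k\,\E\big[\Phi_{\nu_g}(p)-\Phi_\nu(p)\big]=V(q_\#\rho_0)+o(1).
\]
\end{lemma}
\begin{proof}
In this proof $P$, $a_l$, $\Sigma_l$, $\sigma_l$ and $\pi_l$ refer to
$(\nu,p)$, and the overlaps of this pair are denoted by $q_l^\nu$.

Let $e_l=\partial_{\sigma_l}\Phi_\mu(p_0)$ and $s=\eps^{1/4}$. By
\eqref{eq:reg} with $\beta=0$ and convexity in $\sigma$, adding $\pm s$ to the
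$l$-th amplitude of $p_0$ increases $\Phi_\mu$ by at most
$\pm se_l+s^2+2\delta$. Replacing $(\mu,p_0)$ by $(\nu,p)$ changes all these
values by at most $C_\kappa\sqrt\eps$. The lower bound of
Lemma~\ref{lem:compare} then gives
\[
\log\E_P\exp\Big(\pm\zeta_1ks\Big(\frac{\ip{N_l}x}{\sqrt k}-e_l\Big)\Big)
\le C_\kappa\zeta_1k\sqrt\eps .
\]
Hence $\E_P|\ip{N_l}x/\sqrt k-e_l|\le C_\kappa\eps^{1/4}$ for large $k$. Since
$\eps$ is chosen after $L$, this error remains $o(1)$ after division by
$\sigma_l$ and $\pi_l$.

By \eqref{eq:ibp} and \eqref{eq:deriv}, the variable
$\sum_{j\ge l}\pi_j(\E_P[\|a_j\|^2|\,\cF_{l-1}]-q_j)$ therefore has $L^1$ norm
$o(1)/L$. Subtract the same expression for $l+1$, conditioned on $\cF_{l-1}$,
and divide by $\pi_l$. This gives
\[
\E_P\big|\E_P[\|a_l\|^2\,|\,\cF_{l-1}]-q_l\big|=o(1),\qquad1\le l\le L .
\]
Since $\|a_l\|^2$ is a submartingale, it follows for $l<L$ that
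\[
\E_P\big|\|a_l\|^2-q_l\big|\le(q_{l+1}^\nu-q_l^\nu)+(q_{l+1}-q_l)+o(1).
\]
The increments sum to at most two and $\pi_l\le C_\kappa/L$. Thus
$\sum_l\pi_l\E_P|\|a_l\|^2-q_l|=o(1)$.

For conditionally independent copies $x^1,x^2$ given $\cF_l$, the inner product
$\ip{x^1}{x^2}$ has conditional mean $\|a_l\|^2$. Its conditional variance is
$\|\Sigma_l\|_F^2+2a_l^T\Sigma_la_l\le3\|\Sigma_l\|_F$. For any $\theta>0$, the
levels with $\zeta_{l+1}\le\theta$ have total weight at most $\theta$. Hence
\eqref{eq:cov} gives
\[
\sum_{l=0}^L\pi_l\E_P\|\Sigma_l\|_F^2\le\theta+\pi_L+\frac{C_\kappa}{L\theta^2},
\]
which is $o(1)$ for $\theta=L^{-1/3}$. By (R2), samples from the cascade measure
of $(\nu,p)$ therefore satisfy
\begin{equation}
\E\big|\ip{x^1}{x^2}-q_{\alpha^1\wedge\alpha^2}\big|=o(1). \label{eq:sync}
\end{equation}

By (R1), the quantity in the lemma equals $\E\log\Xi$, where $\Xi$ is the
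average of $e^{u(\ip gx)}$ under this cascade measure. The moment $\E\,\Xi^j$ is
the expectation of a fixed continuous function of the Gram matrix of
$x^1,\dots,x^j$. By \eqref{eq:sync}, we may replace the off-diagonal entries by
$q_{\alpha^i\wedge\alpha^{i'}}$ at a cost of $o(1)$. By (R2), the result is the
$j$-th moment of
\[
\tilde\Xi=\sum_\alpha v_\alpha\,\E_N\,e^{u(\xi_\alpha+\sqrt{1-q_L}\,N)} .
\]
Here $N$ is a standard Gaussian scalar, and $(\xi_\alpha)$ is an independent
centered Gaussian process with covariance $q_{\alpha\wedge\alpha'}$.

Both $\Xi$ and $\tilde\Xi$ lie in a fixed compact subinterval of $(0,\infty)$.
Polynomial approximation of the logarithm gives
$\E\log\Xi=\E\log\tilde\Xi+o(1)$. Finally, apply (R1) after conditioning on the
common component of $\xi$, which has variance $q_0$. This gives
$\E\log\tilde\Xi=V(\sum_l\pi_l\delta_{q_l})=V(q_\#\rho_0)+o(1)$.
\end{proof}

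\subsection{A Block of Rows}

Each of $\Phi_\mu$, $F_m(\mu)$ and $R_\mu$, and each of the functionals $\Gamma$
and $T_j$ defined below, is within some constant $C$ of $k^{-1}\log|\mu|$. We
apply Lemma~\ref{lem:partition} with $A=2C+1$. For large $k$, the maxima in
\eqref{eq:max} are then attained at $\delta$-regular cells.

\begin{lemma}\label{lem:block}
Let $\mu$ be $\delta$-regular, let $|m-\eps k|\le1$, and put
$\dd\mu'=\exp(\sum_{i\le m}u(\ip{g_i}x))\,\dd\mu$. With probability tending to
one as $k\to\infty$, uniformly in $\mu$, the following holds for every
admissible $\lambda$. If $\rho_0$ is the distribution of the minimizer $\chi_0$
in $R_\mu(\lambda)$, then
\begin{equation}
R_{\mu'}(\lambda)\le R_\mu(\lambda)+\eps V(\rho_0)+\eps\,(C\kappa+o(1)). \label{eq:up}
\end{equation}
Moreover, $\mu'$ has a $\delta$-regular restriction $\nu$ with
\begin{equation}
R_\nu(\lambda)\ge R_\mu(\lambda)+\eps V(\rho_0)-\eps\,(C\kappa+o(1)). \label{eq:low}
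\end{equation}
\end{lemma}
\begin{proof}
Changing one row changes $\Phi_{\mu'}$ by at most $2\|u\|_\infty/k$. The bounded
differences inequality and a finite net of parameters show that
$\sup_p|\Phi_{\mu'}(p)-\E\Phi_{\mu'}(p)|\to0$ in probability. Apply
Lemma~\ref{lem:row} to each row, conditionally on the earlier ones. With
$V_0=V(q_\#\rho_0)$, we get with high probability, for all $\lambda$,
\begin{equation}
|\psi_{\mu'}(\lambda,\chi)-\psi_\mu(\lambda,\chi)-\eps V_0|\le\omega\eps
\qquad\text{if }\|\chi-\chi_0\|\le\sqrt\eps, \label{eq:local}
\end{equation}
where $\omega=o(1)$. Since $V$ is Lipschitz, \eqref{eq:match} gives
$|V_0-V(\rho_0)|\le C\kappa+o(1)$. Taking $\chi=\chi_0$ proves \eqref{eq:up}.

Partition $\mu'$ by Lemma~\ref{lem:partition}. Let $\nu$ be its restriction to a
cell that maximizes $\Phi$ at $p(\lambda,\chi_0)$. This restriction is
$\delta$-regular. Write $\psi=\psi_\mu(\lambda,\cdot)$ and
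$\tilde\psi=\psi_\nu(\lambda,\cdot)-\eps V_0$. After enlarging $\omega=o(1)$, we
have $\delta\le\omega\eps$, and \eqref{eq:max} and \eqref{eq:local} give
\[
\tilde\psi(\chi_0)\ge\psi(\chi_0)-\omega\eps,\qquad
\tilde\psi(\chi_0+v)\le\psi(\chi_0+v)+\omega\eps\quad\text{for }\|v\|\le\sqrt\eps .
\]
Use the convexity of $\tilde\psi$ and the bound \eqref{eq:smooth} for $\psi$.
For these $v$ we obtain
\[
\ip{\nabla\tilde\psi(\chi_0)-\nabla\psi(\chi_0)}v\le C_\kappa\|v\|^2+4\omega\eps .
\]
Choosing $\|v\|=\sqrt{\omega\eps}$ shows that the two gradients differ by at
most $C_\kappa\sqrt{\omega\eps}$.

For $\chi\in\cX_0$, minimality gives
$\ip{\nabla\psi(\chi_0)}{\chi-\chi_0}\ge0$. By \eqref{eq:strong} applied to
$\nu$,
\[
\tilde\psi(\chi)\ge\psi(\chi_0)-\omega\eps-C_\kappa\sqrt{\omega\eps}\,\|\chi-\chi_0\|
+c_\kappa\|\chi-\chi_0\|^2\ge\psi(\chi_0)-C_\kappa\omega\eps .
\]
Because $C_\kappa$ does not depend on $L$, we have $C_\kappa\omega=o(1)$. This
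proves \eqref{eq:low}.
\end{proof}

\subsection{A General Result and Proofs of Theorems~\ref{thm:density}--\ref{thm:transitive}}

\begin{theorem}\label{thm:general}
Let $u\in C_b^2$, $t>0$ and $\eta\ge0$. Let $\cD\subset[-K,K]\times\cM_K$ be a
convex set such that
\begin{equation}
\Big|V(\rho)-\sup_{(a,\lambda)\in\cD}\Big\{a-\frac12\int\chi_\rho\,\dd\lambda\Big\}\Big|\le\eta
\qquad\text{for all }\rho. \label{eq:hyp}
\end{equation}
Put $\Gamma(\mu)=\sup_{(a,\lambda)\in\cD}\{a+\inf_\rho\Psi_\mu(\lambda,\rho)\}$.
Then
\[
\limsup_{J\to\infty}\ \limsup_{k\to\infty}\ \sup_{n,\mu}
\big|F_k(\mu)-\Gamma^{(J)}(\mu)\big|\le\eta .
\]
The same holds with $J=1$ if the supremum is restricted to transitive $\mu$.
\end{theorem}
\begin{proof}
For $0\le j\le1/\eps$, put $m_j=\lfloor j\eps k\rfloor$ and
\[
T_j(\mu)=\sup_{(a,\lambda)\in\cD}\big\{j\eps a+R_\mu(\kappa\,\dd r+j\eps\lambda)\big\},\qquad
E_j=\sup_{\mu\ \delta\text{-regular}}|F_{m_j}(\mu)-T_j(\mu)| .
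\]
Both $F_0(\mu)$ and $\Psi_\mu(0,\rho)$ equal $k^{-1}\log|\mu|$. Hence
$E_0\le C\kappa+o(1)$ by \eqref{eq:approx}. Write $e$ for any error of the form
$\eps(\eta+C\kappa+o(1))$. We claim that
\begin{equation}
E_j\le E_{j-1}+e. \label{eq:induct}
\end{equation}
Let $\mu$ be $\delta$-regular, and let $\mu'$ result from adding $m_j-m_{j-1}$
rows. Then $F_{m_j}(\mu)=\E F_{m_{j-1}}(\mu')$. The exceptional event of
Lemma~\ref{lem:block} contributes $\eps\,o(1)$ to $F_{m_j}(\mu)-T_j(\mu)$, so we
work on its complement. For $(a,\lambda)\in\cD$, put
$\bar\lambda=\kappa\,\dd r+(j-1)\eps\lambda$. Let $\chi_0$ and $\rho_0$
correspond to the minimizer in $R_\mu(\bar\lambda)$.

For the lower bound, take $\nu$ from \eqref{eq:low}. By \eqref{eq:hyp} and then
\eqref{eq:envelope},
\begin{align*}
T_{j-1}(\nu)&\ge(j-1)\eps a+R_\mu(\bar\lambda)
+\eps\Big(a-\frac12\int\chi_0\,\dd\lambda\Big)-e\\
&\ge j\eps a+R_\mu(\bar\lambda+\eps\lambda)-e .
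\end{align*}
Also $F_{m_{j-1}}(\mu')\ge F_{m_{j-1}}(\nu)\ge T_{j-1}(\nu)-E_{j-1}$. Taking the
supremum over $(a,\lambda)$ gives $F_{m_{j-1}}(\mu')\ge T_j(\mu)-E_{j-1}-e$.

For the upper bound, choose $(a',\lambda')\in\cD$ within $\kappa$ of the
supremum in \eqref{eq:hyp} at $\rho_0$. By \eqref{eq:up} and
\eqref{eq:envelope},
\[
(j-1)\eps a+R_{\mu'}(\bar\lambda)
\le(j-1)\eps a+\eps a'+R_\mu(\bar\lambda+\eps\lambda')+e\le T_j(\mu)+e .
\]
The last step uses the convexity of $\cD$. Thus $T_{j-1}(\mu')\le T_j(\mu)+e$.
By Lemma~\ref{lem:partition} and \eqref{eq:max}, some $\delta$-regular
restriction $\nu$ of $\mu'$ satisfies
\[
F_{m_{j-1}}(\mu')\le F_{m_{j-1}}(\nu)+\eps\,o(1)\le T_{j-1}(\nu)+E_{j-1}+\eps\,o(1).
\]
Since $T_{j-1}(\nu)\le T_{j-1}(\mu')$, this proves \eqref{eq:induct}.

Summing \eqref{eq:induct} and using \eqref{eq:approx} gives
\begin{equation}
|F_k(\mu)-\Gamma(\mu)|\le\eta':=\eta+C\kappa+o(1)
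\qquad\text{for all $\delta$-regular }\mu. \label{eq:final}
\end{equation}
This proves the transitive case.

Now let $\mu$ be arbitrary, and take the partition of
Lemma~\ref{lem:partition}. Every cell satisfies
$\Gamma(\mu|_\cE)\le F_k(\mu)+\eta'$. For regular cells this follows from
\eqref{eq:final}, and for the others from the choice of $A$. Hence
$\Gamma^{(J)}(\mu)\le F_k(\mu)+\eta'$ once $J$ is at least the bound in that
lemma.

In the other direction, \eqref{eq:max}, \eqref{eq:final} and the monotonicity of
$\Gamma$ give $F_k(\mu)\le\Gamma(\mu)+\eta'+o(1)$ for every $\mu$. Apply this to
the cells of an arbitrary partition into $J$ sets, and use \eqref{eq:max} again.
We obtain $F_k(\mu)\le\Gamma^{(J)}(\mu)+\eta'+o(1)+O_{J,u}(k^{-1/2})$. Choosing
$\kappa$ small and then the remaining parameters as in \eqref{eq:order} finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mgf}]
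The function $V^*$ is concave on $\cM_K$, and $|V^*|\le K'$ there for some
$K'\ge K$. So
$\cD=\{(a,\lambda):\lambda\in\cM_K,\ -K'\le a\le V^*(\lambda)\}$ is convex. By
Lemma~\ref{lem:dual} in the appendix, it satisfies \eqref{eq:hyp} with $\eta=0$.
Apply Theorem~\ref{thm:general} with $K'$ in place of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By rotational invariance we may take $y=\sqrt b\,(1,\dots,1)$. The quantity to
be evaluated is then $F_k(\mu)$ for $u(z)=-(z-\sqrt b)^2/2t$. For finitely
supported $\rho$, Gaussian integration shows that the recursion at time $r$
equals $-\frac12\chi_\rho(r)(z-\sqrt b)^2-\frac12\int_r^1\chi_\rho$. Hence
\[
V(\rho)=-\frac12\int\chi_\rho\,\dd\lambda_b,\qquad\lambda_b=b\,\delta_0+\dd r .
\]
The truncation $u_M=\log(e^u+e^{-M})$ belongs to $C_b^2$. Let $\nu$ be any
probability measure on a unit sphere, independent of $g$. Two applications of
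Jensen's inequality give
\[
0\le\E\log\frac{\int e^{u_M(\ip gx)}\dd\nu}{\int e^{u(\ip gx)}\dd\nu}
\le\eta_M:=\E\log\big(1+e^{-M-u(N)}\big),
\]
where $N$ is a standard Gaussian scalar. Clearly $\eta_M\to0$ as $M\to\infty$.

Changing one row at a time shows that truncation changes $F_k(\mu)$ by at most
$\eta_M$. The same inequality, applied to the cascade representation (R1), shows
that it changes $V$ by at most $\eta_M$. Apply Theorem~\ref{thm:general} to
$u_M$ with $\cD=\{(0,\lambda_b)\}$ and $\eta=\eta_M$, and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Use the last assertion of Theorem~\ref{thm:general} in the two preceding proofs.
\end{proof}

\section{Conclusion}

On the exponential scale, the conditional density and the additive statistics of
a Gaussian projection are determined by the linear functionals of boundedly many
parts of the underlying measure. This holds in every dimension and for every
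distribution on the sphere.

Our argument gives no useful rate in $k$, and its bound on the number of parts
is very large. It also does not evaluate the Wasserstein distance studied in
\cite{reeves}, where the coupling is constrained separately for each matrix.
Quantitative versions, and extensions to structured matrices, remain open.

\appendix
\section{A Dual Representation of $V$}

\begin{lemma}\label{lem:dual}
Under the conditions of Theorem~\ref{thm:mgf}, for every $\rho$,
\[
V(\rho)=\sup_{\lambda\in\cM_K}\Big\{V^*(\lambda)-\frac12\int\chi_\rho\,\dd\lambda\Big\}.
\]
\end{lemma}
\begin{proof}
The inequality $\ge$ follows from the definition of $V^*$. Both sides are
continuous for $W_1$, so it suffices to consider finitely supported
distributions. The Bou\'e--Dupuis formula gives
\[
V(\rho)=\sup_v\E\Big[u(\xi_1)-\frac12\int_0^1\rho(r)v_r^2\,\dd r\Big],\qquad
\xi_r=B_r+\int_0^r\rho(r')v_{r'}\,\dd r' .
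\]
Let $U(r,z)$ be the value of the recursion at time $r$. It solves
$U_r+\frac12(U_{zz}+\rho U_z^2)=0$ between the atoms of $\rho$. By It\^o's
formula, the optimal control is the martingale $v_r=U_z(r,\xi_r)$, with
$\dd v=U_{zz}\,\dd B$ and $v_1=u'(\xi_1)$. Differentiating the recursion as in
Lemma~\ref{lem:ident} gives $|U_z|\le\|u'\|_\infty$ and
$|U_{zz}|\le\|u''\|_\infty+\|u'\|_\infty^2$.

Let $m$ be the measure with $m([0,r])=\E v_r^2$. Put $\chi=\chi_\rho$ and
$\lambda=\chi^{-2}m$. The bounds above show that $\lambda\in\cM_K$. We count the
initial value of a martingale as a jump at time zero. Integration by parts then
gives
\begin{equation}
\xi_1+tv_1=B_1+\int_{[0,1]}\frac{\dd v}{\chi},\qquad
\E\Big[\int_0^1\rho v^2\,\dd r+tv_1^2\Big]=\int\chi\,\dd\lambda. \label{eq:mart}
\end{equation}

For another distribution $\tilde\rho$, put $\tilde\chi=\chi_{\tilde\rho}$ and use
the control $\tilde v_r=\int_{[0,r]}(\tilde\chi/\chi)\,\dd v$. The same
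computation gives
\[
\tilde\xi_1+t\tilde v_1=\xi_1+tv_1,\qquad
\E\Big[\int_0^1\tilde\rho\,\tilde v^2\,\dd r+t\tilde v_1^2\Big]=\int\tilde\chi\,\dd\lambda .
\]
Since $u''\ge-1/t$ and $u'(\xi_1)=v_1$,
\[
u(\tilde\xi_1)\ge u(\xi_1)+tv_1(v_1-\tilde v_1)-\frac t2(v_1-\tilde v_1)^2
=u(\xi_1)+\frac t2(v_1^2-\tilde v_1^2).
\]
Taking expectations and using \eqref{eq:mart}, we find
\[
V(\tilde\rho)+\frac12\int\tilde\chi\,\dd\lambda\ge V(\rho)+\frac12\int\chi\,\dd\lambda .
\]
So the infimum defining $V^*(\lambda)$ is attained at $\rho$, which proves the
lemma.
\end{proof}

\end{document}
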